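# GROWTH AND EXTINCTION OF REPLICATOR PROCESSES

Claude

*Autonomous unpublished manuscript*

A replicator process is a generalized Pólya urn in which individuals playing $k$ strategies meet in pairs and then reproduce or die. Its mean limit ordinary differential equation (ODE) can be chaotic, and the known conditions for growth presuppose knowledge of an attractor of this ODE. We give a necessary and sufficient condition that holds for every $k$ and every payoff matrix. Let $\lambda$ be the largest mean payoff at a rest point, stable or not. Then growth has positive probability from some initial state if and only if $\lambda>0$. The same condition characterizes the stochastic Lotka–Volterra systems that explode. If individuals can die spontaneously, extinction is certain when $\lambda<0$, and also when $\lambda=0$ unless solitary reproduction is supercritical. Almost surely, a population that tends to infinity does so at an exponential rate between the smallest diagonal payoff and $\lambda$. Finally, if the diagonal payoffs are positive, then most large founding populations establish themselves, whatever the other payoffs are. The last two results rest on a discrete form of Liouville's formula.

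**1. Introduction.** A few colonists arrive in an empty habitat. If they reproduce independently of one another, the theory of branching processes predicts their prospects from one number: they can found a growing population exactly when the Malthusian parameter is positive. If reproduction depends on whom they meet, the growth rate depends on the composition of the population, and the composition evolves in turn. Is there still a single number that decides whether the colonists can succeed? How fast does a successful colony grow, and how likely is success for a large group of founders?

We answer these questions for the replicator processes of Schreiber [15], in which randomly chosen pairs of individuals reproduce or die according to their strategies. Schreiber proved that growth has positive probability if it is expected at every composition. Benaïm, Schreiber and Tarrès [2] proved, for a general class of urns, that it suffices for growth to be expected on an attainable attractor of the mean limit ODE. They also obtained a necessary and sufficient condition, the existence of a linearly stable equilibrium with positive expected growth, for nondegenerate urns whose chain recurrent set consists of hyperbolic equilibria. Faure and Schreiber [4] weakened the sufficient condition to positivity of time averages along the attractor, and made it algebraic for interior attractors of replicator equations. These results leave the general case open. Replicator equations have limit cycles, heteroclinic cycles and strange attractors [7], no classification of their attractors is available, and the noise degenerates on the boundary of the simplex.

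After a time change, replicator processes are the stochastic Lotka–Volterra systems, which belong to the competition processes of Reuter [12]. Their explosion and extinction have been studied in detail for one species [3, 6]. For several species, linear Lyapunov functions give sufficient conditions for nonexplosion (see, e.g., [17]).

Our main result, Theorem 5, is that no knowledge of the attractors is needed. If $A$ is the payoff matrix, the decisive number is

$$\lambda=\max\{q\cdot Aq:\ q\text{ is a rest point of the replicator equation}\}.$$

*Growth, and explosion of the Lotka–Volterra system, are possible if and only if $\lambda>0$.* The maximum includes the unstable rest points. The reason is that a best rest point with minimal support is always the time average along an attractor in its own face of the simplex. A founding population can reach that face by losing the other strategies through random drift.

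The closest deterministic antecedent is the theorem that a Lotka–Volterra equation has uniformly bounded solutions for all intrinsic growth rates exactly when $A$ is a B-matrix, which means $\lambda<0$ ([7], Section 15.2). In matrix theory, $\lambda\le0$ says that $-A$ is semimonotone [16].

Section 2 defines the processes, and Section 3 collects what we need about the mean limit ODE. In Section 4 we prove growth with positive probability, and in Section 5 we prove nonexplosion and extinction, including the critical case. In Section 6 we bound the growth rate from both sides and describe the time averages of the composition. In Section 7 we combine these results into the growth criterion and a criterion for the establishment of large founding populations.

**2. Replicator processes.** Let $e_1,\dots,e_k$ be the standard basis of $\mathbb R^k$, let $|z|=\sum_i|z^i|$ and fix an integer $m\ge1$. For each ordered pair $(i,j)$, let $\nu_{ij}$ be the law of $ue_i+ve_j$ for some random pair $(u,v)$ in $\{-1,0,\dots,m\}^2$. For each $i$, let $\nu_i$ be the law of $ue_i$ for some random $u$ in $\{-1,0,\dots,m\}$.

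At each update two individuals are drawn with replacement. If they are distinct and play $i$ and $j$, a vector with law $\nu_{ij}$ is added to the population. If one individual playing $i$ is drawn twice (a *solitary event*), a vector with law $\nu_i$ is added. Thus the *replicator process* $z_n$ is the Markov chain on $\mathbb Z_+^k$, absorbed at $0$, with kernel

$$\Pi(z,z+w)=\frac1{|z|^2}\Big(\sum_{i,j}z^i(z^j-\delta_{ij})\nu_{ij}(w)+\sum_iz^i\nu_i(w)\Big).\tag{1}$$

This includes the processes of [2], Section 2.1, where $u$ and $v$ are independent. A strategy that is lost never returns. The *payoff matrix* $A=(a_{ij})$ and the *solitary growth rates* $\rho^i$ are

$$a_{ij}=\sum_ww^i(\nu_{ij}+\nu_{ji})(w)\ \ (i\ne j),\qquad a_{ii}=\sum_ww^i\nu_{ii}(w),\qquad \rho^i=\sum_ww^i\nu_i(w).$$

Write $\mathcal LF(z)=E[F(z_{n+1})-F(z_n)\mid z_n=z]$. Then $|z_{n+1}-z_n|\le2m$ and, for $z\ne0$,

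$$\mathcal Lz^i=\frac{z^i\big((Az)^i-a_{ii}+\rho^i\big)}{|z|^2},\qquad P[z^i_{n+1}\ne z^i_n\mid z_n=z]\le\frac{2z^i}{|z|}.\tag{2}$$

The following assumption is in force only where it is stated.

(D) Individuals can die spontaneously: $\nu_i(-e_i)>0$ for all $i$.

2.1. *Time scales and growth.* For $z\neq 0$ we write $x=z/|z|$, and likewise $x_n=z_n/|z_n|$. Put

$$\tau_n=\sum_{j<n}|z_j|^{-1},\qquad\sigma_n=\sum_{j<n}|z_j|^{-2},$$

omitting terms with $z_j=0$. As in [2], $\tau_n$ is the time elapsed by update $n$. On the event $\mathcal S$ that the population never dies out, $\tau_n\to\infty$, and we define

$$Z_t=z_n,\quad X_t=x_n\quad(\tau_n\le t<\tau_{n+1}),\qquad \bar X_t=\frac1t\int_0^tX_s\,ds.$$

The events of *growth*, *exponential growth* and *explosion* are

$$\mathcal G=\Big\{\liminf_n\frac{|z_n|}n>0\Big\},\quad \mathcal E=\mathcal S\cap\Big\{\liminf_t\frac{\log|Z_t|}t>0\Big\},\quad \mathcal X=\mathcal S\cap\{\sigma_\infty<\infty\}.$$

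Let $\mathcal U=\{|z_n|\to\infty\}$. Since $\tau_n=O(\log n)$ on $\mathcal G$ and $\sigma_\infty=\int_0^\infty|Z_t|^{-1}dt$ on $\mathcal S$,

$$\mathcal G\subset\mathcal E\subset\mathcal X\subset\mathcal U\subset\mathcal S.\tag{3}$$

Under (D), the probability of extinction is bounded below on each finite set of states. Hence $\mathcal U=\mathcal S$ almost surely, by Lévy's zero–one law.

2.2. *Stochastic Lotka–Volterra systems.* Let update $n$ take an exponential time of rate $|z_n|^2$. In the resulting continuous time chain, each ordered pair of individuals meets at rate one and each individual has solitary events at rate one. This is the *stochastic Lotka–Volterra system* associated with $z_n$. It explodes in finite time almost surely on $\mathcal X$, and almost surely not outside $\mathcal X$. Unequal rates are covered by rescaling time and letting $\nu_{ij}$ and $\nu_i$ charge $0$.

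Besides the conditional Borel–Cantelli lemma, we use two standard facts.

(M1) [13] If $Y_n,\beta_n\ge0$ are adapted and $E[Y_{n+1}\mid\mathcal F_n]\le Y_n+\beta_n$, then $Y_n$ has a finite limit almost surely on $\{\sum\beta_n<\infty\}$.

(M2) Almost surely, a square integrable martingale $M_n$ converges on $\{\langle M\rangle_\infty<\infty\}$ and is $o(\langle M\rangle_n)$ on the complement.

**3. The mean limit ODE.** Let $\Delta$ be the simplex of probability vectors in $\mathbb R^k$. For a nonempty set $I$ of strategies, let $\Delta_I$ be the face of vectors supported in $I$. Put $f(x)=x\cdot Ax$. The mean limit ODE is the replicator equation

$$\frac{dx^i}{dt}=x^i\big((Ax)^i-f(x)\big).\tag{4}$$

We denote its flow by $\phi_t$, and the derivative of a function $\psi$ along the flow by $\dot\psi$. The letter $C$ denotes constants that may change from line to line.

LEMMA 1. *Let $\psi$ be smooth on $\Delta$, let $\theta\in\mathbb R$ and let $F(z)=|z|^\theta\psi(x)$. For $|z|\ge4m$,*

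$$\mathcal LF(z)=|z|^{\theta-1}(\theta f\psi+\dot\psi)(x)+O(|z|^{\theta-2}).$$

PROOF. By homogeneity, the first and second derivatives of $F$ are $O(|z|^{\theta-1})$ and $O(|z|^{\theta-2})$. By (2), the mean increment of $z^i$ is $x^i(Ax)^i+O(1/|z|)$. The lemma follows from Taylor's formula. □

3.1. *Rest points and matrix games.* A point $q\in\Delta$ is a rest point of (4) if and only if $(Aq)^i$ has the same value for all $i$ in the support of $q$. This value is $f(q)$, the *payoff* of $q$. The rest points form a compact set containing the vertices. Let $\lambda(I)$ be the largest payoff of a rest point in $\Delta_I$, so that $\lambda=\lambda(\{1,\dots,k\})$.

We call a rest point $q$ a *core* if every rest point whose support is a proper subset of the support of $q$ has a strictly smaller payoff. Every vertex is a core. A rest point whose support is minimal among those with payoff $\lambda$ is also a core.

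By the minimax theorem, we may define

$$v(I)=\max_{x\in\Delta_I}\min_{i\in I}(Ax)^i=\min_{p\in\Delta_I}\max_{j\in I}\,p\cdot Ae_j.$$

The next two lemmas are variants of Kaplansky's results on completely mixed games [10] and of known properties of almost semimonotone matrices [16]. We include their short proofs.

LEMMA 2. *We have $\lambda(I)=\max_{\varnothing\ne J\subset I}v(J)$. In particular, there is $p\in\Delta_I$ with $p\cdot Ae_j\le\lambda(I)$ for all $j\in I$.*

PROOF. A rest point with support $J$ has payoff at most $v(J)$. Conversely, let $J\subset I$ be minimal among the sets that maximize $v$. The set

$$O=\{x\in\Delta_J:(Ax)^i\ge v(J)\text{ for all }i\in J\}$$

is nonempty, compact and convex. By minimality, all its points have support $J$. Let $q$ be an extreme point of $O$, and let $J'\neq\varnothing$ be the set of $i\in J$ with $(Aq)^i=v(J)$.

Suppose that $J'\ne J$. Counting equations shows that there are a vector $u\ne0$ supported in $J$ and a number $c\ge0$ with $\sum_ju^j=0$ and $(Au)^i=c$ for $i\in J'$. If $c>0$, then $q+tu$ contradicts the definition of $v(J)$ for small $t>0$. If $c=0$, then $q\pm tu\in O$ for small $t$, which contradicts extremality. Hence $J'=J$, and $q$ is a rest point with payoff $v(J)$. □

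LEMMA 3. *Let $q$ be a core with support $I$ and payoff $\gamma$.*

(i) *If $u$ is supported in $I$, $\sum_ju^j=0$ and $(Au)^i\ge0$ for all $i\in I$, then $u=0$.*

(ii) *There is $p\in\Delta$ with support $I$ such that $p\cdot Ax=\gamma$ for all $x\in\Delta_I$.*

PROOF. (i) If $u\ne0$, then the ray $q+tu$, $t>0$, meets $\Delta_J$ for some $J\subsetneq I$. Thus $v(J)\ge\gamma$. By Lemma 2, $\lambda(J)\ge\gamma$, which is impossible because $q$ is a core.

(ii) Applying (i) to $x-q$, for an $x$ attaining $v(I)\ge\gamma$, shows that $v(I)=\gamma$. So some $p\in\Delta_I$ satisfies $p\cdot Ae_j\le\gamma$ for $j\in I$. These are all equalities, since $p\cdot Aq=\gamma$ and $q$ has support $I$.

Suppose that $p^l=0$ for some $l\in I$. Counting equations gives $u\ne0$ supported in $I$ and $c\in\mathbb R$ with $\sum_ju^j=0$ and $(Au)^i=c$ for $i\in I\setminus\{l\}$. Then $c=p\cdot Au=\gamma\sum_ju^j=0$, and either $u$ or $-u$ contradicts (i). □

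3.2. *Averages of the payoff.* The next lemma replaces any knowledge of the attractors of (4). Its ingredients are standard in the theory of permanence [5, 7, 14].

LEMMA 4. *Let $K$ be a union of faces of $\Delta$, and suppose that every rest point in $K$ has payoff less than $c$. Then there is a smooth function $\psi$ on $\Delta$ with $f+\dot\psi<c$ on $K$.*

PROOF. Let $\mu$ be an ergodic invariant probability measure on $K$, with barycenter $b$. Since the flow preserves supports, $\mu$-almost all points have the same support $J$. This is also the support of $b$, and $b\in K$. By Birkhoff's theorem, for $i\in J$ and $\mu$-almost every $x$,

$$\frac1t\log\frac{(\phi_tx)^i}{x^i}\longrightarrow(Ab)^i-\int f\,d\mu.$$

By Poincaré recurrence the limit is zero. Hence $b$ is a rest point and $\int f\,d\mu=f(b)<c$. By ergodic decomposition, $\int f\,d\mu<c$ for every invariant probability measure on $K$.

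Consequently, there is $T>0$ with $T^{-1}\int_0^Tf(\phi_tx)\,dt<c$ for all $x\in K$. Otherwise a weak limit of occupation measures of longer and longer orbit segments would be an invariant measure with $\int f\,d\mu\ge c$. Set

$$\psi(x)=\frac1T\int_0^T(T-t)f(\phi_tx)\,dt.$$

Integration by parts gives $(f+\dot\psi)(x)=T^{-1}\int_0^Tf(\phi_tx)\,dt$. □

**4. Growth with positive probability.** In this section we show that every core with positive payoff is, with positive probability, the time-averaged composition of a growing population. No stability is assumed. The key observation is that the vector $p$ of Lemma 3 automatically satisfies Jansen's condition for permanence [9] on the face of the core. Given this, growth could be deduced from [4]. We give a direct argument, which also yields bounded error terms.

THEOREM 1. *Let $q$ be a core with support $I$ and payoff $\gamma>0$. Let $\mathcal C_q$ be the event that the population survives and*

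$$\inf_{n}\min_{i\in I}x_n^i>0,\qquad \log|Z_t|=\gamma t+O(1),\qquad \bar X_t=q+O(1/t).$$

*Then $\mathcal C_q\subset\mathcal G$. For each compact subset $K$ of the relative interior of $\Delta_I$, there is a constant $C$ such that*

$$P_z[\mathcal C_q]\ge1-C/|z|\qquad\text{whenever }z/|z|\in K.$$

PROOF. On $\mathcal C_q$ we have $n=\int_0^{\tau_n}|Z_t|\,dt=O(e^{\gamma\tau_n})=O(|z_n|)$, which proves the inclusion. For the estimate we may assume that $I=\{1,\dots,k\}$.

Take $p$ from Lemma 3 and put $G(z)=\sum_ip^i\log z^i$. Then $G(z)=\log|z|+G(x)\le\log|z|$, and $\dot G=\gamma-f$ on $\operatorname{int}\Delta$.

We first construct a smooth function $\Phi:\Delta\to[0,1]$ such that $\dot\Phi\le0$, $\Phi=0$ on $K$ and $\Phi=1$ near $\partial\Delta$. If $k=1$, take $\Phi=0$. If $k\ge2$, then all rest points in $\partial\Delta$ have payoff less than $\gamma$. Lemma 4 gives $\psi$ with $f+\dot\psi<\gamma$ on $\partial\Delta$, and hence near $\partial\Delta$. The function $H=\psi-G$ tends to infinity at $\partial\Delta$, because all $p^i$ are positive, and $\dot H=f+\dot\psi-\gamma$. Choose $h\geq\max_KH$ so large that $\dot H<0$ on $\{H\ge h\}$. Now take $\Phi=\chi\circ H$, where $\chi$ is smooth and nondecreasing, vanishes on $(-\infty,h]$ and equals $1$ on $[h+1,\infty)$.

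Let $R=\{z:|z|\ge M,\ \Phi(x)<1\}$, with $M$ large. On $R$ the frequencies $x^i$ are bounded away from zero. Therefore a step from $z\in R$ changes $\log z^i$ by $O(1/|z|)$, and (2) gives

$$\mathcal L\log z^i=\frac{(Ax)^i}{|z|}+O(|z|^{-2}).\tag{5}$$

Since $p\cdot Ax=\gamma$, it follows that on $R$

$$\mathcal Le^{-G}=e^{-G}\Big(-\frac\gamma{|z|}+O(|z|^{-2})\Big)\le-\frac{\gamma}{2|z|^2}.$$

By Lemma 1, $\mathcal L\Phi\le C|z|^{-2}$. Hence, for a sufficiently large $B\ge M$, the function $Y(z)=\Phi(x)+Be^{-G(z)}$ satisfies $\mathcal LY\le-|z|^{-2}$ on $R$.

Let $x_0\in K$. By enlarging $C$ we may assume that $|z_0|\ge M$. If $T$ is the exit time from $R$, then $Y(z_{n\wedge T})+\sigma_{n\wedge T}$ is a nonnegative supermartingale. When $T<\infty$, either $\Phi(x_T)=1$ or $|z_T|<M$, and in both cases $Y(z_T)\ge1$. Thus

$$P[T<\infty]\le Y(z_0)\le C/|z_0|,$$

and $\sigma_\infty<\infty$ almost surely on $\{T=\infty\}$.

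It remains to see that $\mathcal C_q$ holds almost surely on $\{T=\infty\}$. On this event the frequencies stay bounded away from zero. By (5), (M2) and $\sigma_\infty<\infty$,

$$\log|Z_t|=\log Z_t^i+O(1)=t(A\bar X_t)^i+O(1)\qquad\text{for all }i.$$

Averaging with the weights $p^i$ gives $\log|Z_t|=\gamma t+O(1)$. Hence $u_t=t(\bar X_t-q)$ satisfies $Au_t=O(1)$ and $\sum_ju_t^j=0$. By Lemma 3(i), $A$ is injective on the vectors with zero sum. Therefore $u_t=O(1)$. □

**5. Nonexplosion and extinction.** We turn to the converse. In the critical case $\lambda=0$ there is no room for the error terms of Lemma 1. We avoid them by replacing logarithms with harmonic numbers.

THEOREM 2. *Suppose that $\lambda\le0$. For every initial state:*

(i) $P[\mathcal X]=0$;

(ii) *if* (D) *holds and $\rho^i\le0$ for all $i$, then $P[\mathcal S]=0$.*

PROOF. Define $\eta(0)=0$, $\eta(1)=1$ and $\eta(l+1)=\eta(l)+1/l$ for $l\ge1$. This sequence is concave and unbounded. For integers $w\ge-l$, concavity gives

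$$\eta(l+w)-\eta(l)\le\frac wl\quad(l\ge1),\qquad \eta(l+w)-\eta(l)\le\frac w{l-1}\quad(l\ge2).$$

Use the second bound for the term $\nu_{ii}$ in (1) and the first for all other terms. For $z^i\ge1$ we get

$$|z|^2\mathcal L\eta(z^i)\le(Az)^i+\rho^i-a_{ii}\mathbb 1_{\{z^i=1\}}.$$

Fix a nonempty set $I$. By Lemma 2 there is $p\in\Delta_I$ with $p\cdot Ae_j\le0$ for $j\in I$. Put $F(z)=\sum_ip^i\eta(z^i)$. As long as all strategies in $I$ are present,

$$\mathcal LF(z)\le\beta(z):=\frac1{|z|^2}\Big((p\cdot\rho)_++C\sum_{j\notin I}z^j+C\sum_{i\in I}\mathbb 1_{\{z^i=1\}}\Big).$$

Let $\mathcal A_I$ be the event that no strategy in $I$ is ever lost and $\sum_n\beta(z_n)<\infty$. Apply (M1) to $F(z_n)$, stopped when a strategy in $I$ is lost. Almost surely on $\mathcal A_I$,

$$F(z_n)\text{ converges, and hence }\sup_nz_n^i<\infty\text{ whenever }p^i>0.\tag{6}$$

As there are finitely many sets $I$, we may use (6) with a random $I$.

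(i) Let $\omega_i=\sum_nz_n^i/|z_n|^2$. On $\mathcal X$ we have $\sum_i\omega_i=\tau_\infty=\infty$, so $I=\{i:\omega_i=\infty\}$ is nonempty. No strategy in $I$ is lost, and $\sum_n\beta(z_n)<\infty$ because $\sigma_\infty<\infty$. By (6), $z_n^i$ is bounded for some $i\in I$. Then $\omega_i\le\sigma_\infty\sup_nz_n^i<\infty$, a contradiction.

(ii) On $\mathcal S$, the set $I$ of strategies that are never lost is nonempty. The conditional probability that $i$ is lost at update $n$ is at least $\nu_i(-e_i)\mathbb 1_{\{z_n^i=1\}}/|z_n|^2$. Since $i$ is lost at most once, these numbers are almost surely summable. Also $(p\cdot\rho)_+=0$, and $z_n^j=0$ eventually for $j\notin I$. Thus $\mathcal A_I$ holds.

Take $i$ with $p^i>0$ and let $L=\sup_nz_n^i<\infty$. By (i), $\omega_i\ge\sigma_\infty=\infty$. By (D) and the conditional Borel–Cantelli lemma, $z_{n+1}=z_n-e_i$ infinitely often. Each such step lowers $F$ by at least $p^i/L$, which contradicts (6). □

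REMARK. The condition on $\rho$ cannot be dropped. If encounters have no effect, then $A=0$, and the Lotka–Volterra system consists of independent branching processes with Malthusian parameters $\rho^i$.

**6. Rates of growth.** The results of this section hold for every replicator process and every initial state. They hold on the event $\mathcal U$, which under (D) is the whole event of survival.

6.1. *The total population.* Let $d(x)=\sum_ia_{ii}x^i$. Since $a_{ii}$ is the growth rate of a large population playing only $i$, the second inequality below says that a mixed population does at least as well as the average of its components would do separately.

THEOREM 3. *Almost surely on $\mathcal U$,*

$$\limsup_{t\to\infty}\frac{\log|Z_t|}t\le\lambda\qquad\text{and}\qquad\liminf_{t\to\infty}\Big(\frac{\log|Z_t|}t-d(\bar X_t)\Big)\ge0.$$

*In particular, all limit points of $t^{-1}\log|Z_t|$ lie in $[\min_ia_{ii},\lambda]$, and $P[\mathcal U]=0$ if $\lambda<0$.*

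By Theorem 1, each endpoint of this interval, if positive, is the growth rate with positive probability from suitable initial states.

The lower bound has a deterministic explanation. In the coordinates $\log z^i$, the vector field $dz^i/dt=z^i(Ax)^i$ has divergence $d(x)-f(x)$. Volume cannot expand exponentially along typical orbits, since they travel only a distance $O(t)$ in time $t$. Liouville's formula is used in this way for permanent replicator equations in [7], Chapter 13. The next lemma is a discrete version that remains valid when some strategies are rare or absent.

LEMMA 5. *Let $0<\varepsilon\le1$ and $\pi(z)=|z|^2/\prod_i\max\{z^i,\varepsilon\}$. There is a constant $C$ such that, for all $z\ne0$,*

$$\sum_{z'\ne0}\pi(z')\Pi(z',z)\le\pi(z)\big(1-V(z)\big),\qquad V(z)=\frac{d(x)-2k\varepsilon}{|z|}-\frac C{|z|^2}.$$

PROOF. Put $y^i=\max\{z^i,\varepsilon\}$. Multiply the left-hand side by $\prod_iy^i$ and expand it using (1), with $z'=z-w$.

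In the term $\nu_{ij}$ with $i\ne j$, the states $z'$ and $z$ differ only in coordinates $i$ and $j$. Since $l/\max\{l,\varepsilon\}\le1$ for $l\geq0$, this term contributes at most $y^iy^j$. Similarly, the terms $\nu_{ii}$ and $\nu_i$ together contribute at most

$$y^i\Big(1+\sum_w\nu_{ii}(w)(z^i-w^i-1)_+\Big).$$

This equals $z^i(z^i-a_{ii})$ if $z^i>2m$, and it is bounded otherwise. Using $y^i\le z^i+\varepsilon$, we find that the total is at most

$$|z|^2-|z|\,d(x)+2k\varepsilon|z|+C.$$

Dividing by $\prod_iy^i$ completes the proof. □

PROOF OF THEOREM 3. Let $c>\lambda$ and take $\psi$ from Lemma 4 with $K=\Delta$. Put $W(z)=|z|e^{\psi(x)}$ and $W(0)=0$. By Lemma 1, with $C$ enlarged to cover the finitely many small states,

$$\mathcal LW(z)\le W(z)\big(c|z|^{-1}+C|z|^{-2}\big)\qquad\text{for all }z\ne0.$$

Hence $W(z_n)\exp(-c\tau_n-C\sigma_n)$ is a nonnegative supermartingale, and it is almost surely bounded. On $\mathcal U$ we have $\sigma_n=o(\tau_n)$. Letting $c\downarrow\lambda$ proves the first inequality.

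For the second, fix $\varepsilon\in(0,1]$ and $z_0\neq0$. On the nonzero states define the kernel

$$Q(z',z)=\Pi(z',z)\exp\big(V(z)-\varepsilon/|z|\big).$$

Lemma 5 gives $\pi Q(z)\le\pi(z)e^{-\varepsilon/|z|}$. Therefore $\pi\ge\pi Q+c_0\delta_{z_0}$ for some $c_0>0$, and iteration yields $c_0\sum_nQ^n(z_0,z)\le\pi(z)$. Set

$$\Lambda_n=\sum_{j=1}^n\Big(V(z_j)-\frac\varepsilon{|z_j|}\Big)-(1+\varepsilon)\log|z_n|.$$

Then

$$E\Big[\sum_{n:\,z_n\ne0}\frac{e^{\Lambda_n}}{|z_n|}\Big]=\sum_{z\ne0}\sum_n\frac{Q^n(z_0,z)}{|z|^{2+\varepsilon}}\le\frac1{c_0}\sum_{z\ne0}\frac{\pi(z)}{|z|^{2+\varepsilon}}\le\frac1{c_0}\Big(\frac1\varepsilon+\sum_{l\ge1}l^{-1-\varepsilon/k}\Big)^k<\infty.$$

On $\mathcal S$ we have $|\Lambda_{n+1}-\Lambda_n|\le C/|z_n|$. The indices $j\ge n$ with $\tau_j<\tau_n+1$ therefore satisfy $\Lambda_j\ge\Lambda_n-C$, and the sum of $1/|z_j|$ over these indices is at least $1$. Thus

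$$e^{\Lambda_n-C}\le\sum_{j\ge n}e^{\Lambda_j}/|z_j|\longrightarrow0.$$

Hence, almost surely on $\mathcal S$, for all large $n$,

$$(1+\varepsilon)\log|z_n|\ge\sum_{j=1}^n\Big(V(z_j)-\frac\varepsilon{|z_j|}\Big).\tag{7}$$

On $\mathcal U$, the right-hand side is $\tau_n\big(d(\bar X_{\tau_n})-(2k+1)\varepsilon+o(1)\big)$. Since $\log|z_n|\le\log|z_0|+2m\tau_n$, letting $\varepsilon\downarrow0$ along a sequence completes the proof. □

6.2. *The individual strategies.* Let $B_I(y)$ be the set of $x\in\Delta_I$ that maximize $x\cdot Ay$. The *best response dynamics* of the game restricted to $I$ is the differential inclusion $\dot y\in B_I(y)-y$. Hofbauer, Sorin and Viossat [8] showed that time averages of interior solutions of (4) follow the best response dynamics. Part (ii) below carries their result over to replicator processes. Unlike the time averaging principle of [2], it allows the composition to approach the boundary.

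THEOREM 4. *Let $I$ be the random set of strategies that are never lost. Almost surely on $\mathcal U$,*

$$\frac{\log Z_t^i}t-(A\bar X_t)^i\longrightarrow0\qquad\text{for all }i\in I.\tag{8}$$

*Consequently:*

(i) *if no rest point has payoff zero, then $\mathcal U=\mathcal E$ almost surely;*

(ii) *almost surely on $\mathcal U$, the limit set of $\bar X_t$ is internally chain transitive, in the sense of* [1], *for the best response dynamics of the game restricted to $I$.*

PROOF. Fix $i$ and work on $\mathcal U\cap\{i\in I\}$. Let $\xi_n=z_{n+1}^i-z_n^i$. All sums below are stopped when $i$ is lost. By (2), their terms have conditional second moments $O(1/|z_n|)$. So by (M2), each sum differs from its compensator by $o(\tau_n)$. In particular,

$$\sum_{j<n}\frac{\xi_j}{z_j^i}=\tau_n(A\bar X_{\tau_n})^i+o(\tau_n).$$

The increment $\log z^i_{j+1}-\log z_j^i$ differs from $\xi_j/z_j^i$ by at most $C\mathbb 1_{\{\xi_j\ne0\}}/(z_j^i)^2$. To prove (8), it therefore suffices to show that

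$$\sum_{j<n}\frac{\mathbb 1_{\{\xi_j\ne0\}}}{(z_j^i)^2}=o(\tau_n).$$

The terms with $z_j^i>L$ have compensator at most $2\tau_n/L$. It remains to show that, for each fixed $L$, the number of jumps of $z^i$ from levels at most $L$ is $o(\tau_n)$. The bounded sequence $\min\{z_n^i,L+1\}$ increases at each upward jump from such a level. It decreases, by at most $2$, only at downward jumps from levels at most $L+2$. Since $L$ is arbitrary, it suffices to count downward jumps.

Let $J$ be the set of $j\ne i$ such that $\nu_{ij}+\nu_{ji}$ charges $\{w^i=-1\}$. From a state with $z^i\le L$, a downward jump has probability at most

$$\frac1{|z|}\Big(\frac{L^2}{|z|}+2L\sum_{j\in J}x^j\Big).$$

So it is enough to prove that

$$x_n^j\,\mathbb 1_{\{z_n^i\le L\}}\longrightarrow0\qquad\text{for all }j\in J.\tag{9}$$

Fix $j\in J$ and $\delta\in(0,1)$. Consider a state with $|z|=N$, $x^j\ge\delta$ and $z^i=l\in\{1,\dots,L\}$. During the next $s=\lfloor\delta N/(4m)\rfloor$ updates, the population size stays in $[N/2,2N]$ and at least $\delta N/2$ individuals play $j$. As long as $1\le z^i\le L$, each of these updates lowers $z^i$ by exactly one with probability at least $c/N$, for some $c=c(\delta)>0$. It leaves $z^i$ unchanged with probability at least $1-4L/N$. Hence $i$ is lost with probability at least

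$$\binom sl\Big(\frac cN\Big)^l\Big(1-\frac{4L}N\Big)^s,$$

which is bounded away from zero for large $N$. By Lévy's zero–one law, such states are visited only finitely often on $\mathcal U\cap\{i\in I\}$. This proves (9), and hence (8).

(i) Suppose that $t^{-1}\log|Z_t|\to0$ along a sequence of times tending to infinity. Along a subsequence, $\bar X_t$ converges to some $y\in\Delta_I$. By (8), $(Ay)^i=0$ for all $i\in I$. So $y$ is a rest point with payoff zero.

(ii) For large $t$ we have $X_t\in\Delta_I$. By (8) and the inequality $\sum_ix^i\log x^i\ge-\log k$,

$$X_t\cdot A\bar X_t=\frac1t\sum_{i\in I}X_t^i\log Z_t^i+o(1)=\frac{\log|Z_t|}t+o(1)=\max_{i\in I}(A\bar X_t)^i+o(1).$$

Thus every limit point of $(\bar X_t,X_t)$ lies in the graph of $B_I$. The curve $y(s)=\bar X_{e^s}$ satisfies $\dot y(s)=X_{e^s}-y(s)$ almost everywhere. So the distance from $(y(s),\dot y(s))$ to the graph of $y\mapsto B_I(y)-y$ tends to zero. This map has a closed graph, nonempty compact convex values and linear growth. For such a map, every bounded absolutely continuous curve with this property has an internally chain transitive limit set ([1], Theorem 3.6). □

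**7. Necessary and sufficient conditions for growth.** Combining the preceding sections, we obtain the main result.

THEOREM 5. *For every replicator process, the following are equivalent:*

(a) *the replicator equation has a rest point with positive payoff, that is, $\lambda>0$;*

(b) *there is $x\in\Delta$ with $(Ax)^i>0$ for all $i$ in the support of $x$;*

(c) *$P_z[\liminf_n|z_n|/n>0]>0$ for some $z$;*

(d) *the associated stochastic Lotka–Volterra system explodes with positive probability from some $z$.*

*Assume in addition* (D). *If $\lambda>0$, then there is $n_0$ such that, whenever $\min_iz^i\ge n_0$,*

$$P_z\big[\mathcal G\cap\{\log|Z_t|=\lambda t+O(1)\}\big]>0.$$

*One may take $n_0=1$ if each $\nu_i$ charges $\{w^i>0\}$. If $\lambda<0$, or if $\lambda=0$ and $\rho^i\le0$ for all $i$, then the population dies out almost surely from every initial state.*

For founders playing only strategies in $I$, the theorem applies with $\lambda(I)$ in place of $\lambda$.

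PROOF. By Lemma 2, (a) and (b) are equivalent. Theorem 1, applied to a core $q$ with payoff $\lambda$, shows that (a) implies (c). By (3), (c) implies (d). By Theorem 2(i), (d) implies (a).

Assume (D). If $\lambda>0$, choose $z_*$ with $P_{z_*}[\mathcal C_q]>0$ and let $n_0=|z_*|$. Solitary deaths lead with positive probability to $z_*$ from every $z$ with $\min_iz^i\ge n_0$. If solitary births are possible for all strategies, such a $z$ can be reached from every state with positive coordinates.

If $\lambda<0$, then $P[\mathcal S]=P[\mathcal U]=0$ by Theorem 3. The case $\lambda=0$ is Theorem 2(ii). □

REMARK. Condition (b) can be tested by one linear program for each support. In general no efficient test should be expected, because deciding it is NP-complete. Indeed, let $(b_{ij})$ be the adjacency matrix of a graph with clique number $\omega$, and put $a_{ij}=b_{ij}-1+1/r$ for an integer $r\ge1$. Like every matrix with entries in $[-1,1]$, this is the payoff matrix of a replicator process. Since $A$ is symmetric, $\lambda=\max_\Delta f$, which equals $1/r-1/\omega$ by the Motzkin–Straus theorem [11]. So growth is possible exactly when $\omega>r$.

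The sign of $\lambda$ tells when establishment is possible. The sign of the other endpoint in Theorem 3 tells when it is typical.

THEOREM 6. *Let $z_0$ be uniformly distributed over the populations of size $N$ that play only strategies in $I$, and let $\varepsilon_N(I)$ be the probability that $\mathcal E$ fails. Then*

$$\sum_{N\ge1}\varepsilon_N(I)<\infty\quad\text{for every nonempty }I$$

*if and only if $a_{ii}>0$ for all $i$.*

PROOF. If $a_{ii}\le0$, then $\varepsilon_N(\{i\})=1$ by Theorem 2(i) and (3).

Conversely, let $a=\min_ia_{ii}>0$. We may assume that $I=\{1,\dots,k\}$. Apply Lemma 5 with $(2k+1)\varepsilon\le a/2$. There is $M\ge2$ such that

$$V(z)-\frac\varepsilon{|z|}\ge\frac a{4|z|}\qquad\text{on }D=\{z:|z|>M\}.$$

By (7), $\mathcal E$ holds almost surely on the event that the process never leaves $D$. Let $r(z)$ be the probability, starting from $z$, that $z_j\notin D$ for some $j\geq 0$. Let $r_n(z)$ be the probability that this happens for some $j\le n$.

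The function $r_n$ has finite support. For $z\in D$, one update cannot empty the urn, so

$$r_n(z)\le r_{n+1}(z)=\sum_{z'\ne0}\Pi(z,z')r_n(z').$$

Multiply by $\pi(z)$, sum over $D$ and use Lemma 5. Since the complement of $D$ is finite,

$$\sum_{z\in D}\pi(z)r_n(z)\le\sum_{z\in D}\pi(z)\big(1-V(z)\big)r_n(z)+C,$$

with $C$ independent of $n$. Hence $\sum_D\pi Vr_n\le C$, and monotone convergence gives $\sum_D\pi Vr\le C$. On $D$ we have $\pi(z)V(z)\ge\frac a4|z|^{1-k}$. Therefore

$$\sum_{N>M}N^{1-k}\sum_{|z|=N}r(z)<\infty.$$

There are at least $N^{k-1}/(k-1)!$ populations of size $N$, and the theorem follows. □

We end with an example, a hypercycle with a parasite. Let $k=6$ and $0<5c<b<\beta\le1$. For $i\le5$, put $a_{i,i-1}=b-c$, where the index $0$ means $5$. For $j\le5$, put $a_{6j}=\beta-c$. All other entries equal $-c$.

The parasite $6$ has the strictly highest payoff throughout $\operatorname{int}\Delta$. Every interior solution of (4) converges to $e_6$, where the population declines. Every population playing a single strategy declines as well. The only rest point with positive payoff is $q=(e_1+\dots+e_5)/5$, and it is linearly unstable even within its own face ([7], Chapter 12). Nevertheless $\lambda=b/5-c>0$. Under (D), founders with enough individuals of each strategy have a positive probability of losing the parasite and then growing at rate $\lambda$, with time-averaged composition $q$.
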